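# Optimal Space for Moment Estimation on Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed $1<p\le2$, we determine up to a constant factor the space needed to $(1\pm\varepsilon)$-approximate $F_p$ on a sliding window of length $n$ with constant probability. It is $\Theta(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n)$ bits. For $1<p<2$ we also determine the dependence on the failure probability: only the second term is multiplied by $\log(1/\delta)$. For $p=2$ we prove that an additional factor $\log(1/\varepsilon)$ is necessary in that term. As a consequence of our upper bounds, moments and heavy hitters can be tracked at all times with a $\log^2n$ dependence, where previous algorithms needed $\log^3n$.

## 1. Introduction

A stream $u_1,\dots,u_m\in[U]$ is fixed in advance, with $n\le m\le n^{O(1)}$ and $U\le n^{O(1)}$. Let $x(t,T)$ be the frequency vector of $u_{t+1},\dots,u_T$, and put
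$$d(t,T)=\|x(t,T)\|_p .$$
An *$(\varepsilon,\delta)$-algorithm*, queried at any fixed time $T$, returns $(1\pm\varepsilon)\,d(T-n,T)^p$ with probability at least $1-\delta$. A *tracking algorithm* is correct at all times simultaneously with probability at least $2/3$.

Space is measured in bits, in the worst case, and includes random seeds. Implicit constants may depend on $p$ and on the exponents bounding $m$ and $U$.

### Previous results

Improving on Braverman and Ostrovsky [BO07] and Woodruff and Zhou [WZ], Feng, Swartworth and Woodruff [FSW] gave an $(\varepsilon,1/3)$-algorithm for $1<p\le 2$ with space
$$O\Big(\big(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n\log^4\tfrac1\varepsilon\big)\big(\log\tfrac1\varepsilon+(\log\log n)^2\big)\Big).\tag{1}$$
To my knowledge this is the best previous bound. Repetition multiplies it by $\log(1/\delta)$ for smaller $\delta$, and by $\log n$ for tracking. Even for constant $\varepsilon$, these works need order $\log^3n$ bits or more to track.

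The known lower bounds are as follows.

- [FSW, Section 5] prove
$$\Omega\big(\varepsilon^{-p}\log^2(\varepsilon\min(n,U)^{1/p})\big)\tag{2}$$
for success probability $9/10$, and hence for $2/3$.
- Braverman and Zamir [BZ] prove $\Omega(\varepsilon^{-2}\log n)$ for ordinary insertion-only streams, when $\varepsilon$ is not too small.
- For $p=2$ in ordinary insertion-only streams, Swartworth, Woodruff and Zhou [SWZ] prove $\Omega\big(\varepsilon^{-2}\log\frac1\delta\,\log\frac{\varepsilon\sqrt n}{\log(1/\delta)}\big)$.

### New results

**Theorem 1.** Fix $1<p\le2$. For all $\varepsilon\le1/2$ and $\delta\le1/3$ there is an $(\varepsilon,\delta)$-algorithm with space
$$O\big(\varepsilon^{-p}\log^2n+\kappa\,\varepsilon^{-2}\log n\log\tfrac1\delta\big),\qquad
\kappa=\begin{cases}1&p<2,\\ \min\{\log^2\frac1\varepsilon,\ \log n\}&p=2.\end{cases}$$
It estimates $d(t,T)^p$ for any fixed $t<T$, which need only be revealed at query time.

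**Theorem 2.** Fix $1<p\le2$ and $c>0$. Let $\varepsilon\le\varepsilon_0(p)$, $\delta\le1/3$, $\varepsilon^{-2}\log\frac1\delta\le n^{1-c}$ and $m,U\ge2n$. Every $(\varepsilon,\delta)$-algorithm needs space
$$\Omega\big(\varepsilon^{-2}\log n\log\tfrac1\delta\big)\ \text{ if }p<2,\qquad
\Omega\big(\varepsilon^{-2}\log n\log\tfrac1\delta\log\tfrac1\varepsilon\big)\ \text{ if }p=2.$$
If $m\ge2n^3$, the bounds for $\delta=1/n$ also hold for tracking algorithms.

Together with (2), these theorems give the following tight bounds in the range of Theorem 2.

| Setting | Space |
|---|---|
| $1<p\le2$, constant $\delta$ (the problem of [FSW]) | $\Theta(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n)$ |
| $1<p<2$, any $\delta$ | $\Theta(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n\log\frac1\delta)$ |
| $1<p<2$, tracking | $\Theta(\varepsilon^{-2}\log^2n)$ |
| $p=2$, constant $\varepsilon$, tracking | $\Theta(\log^2n)$ |
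| $p=2$, $\varepsilon=n^{-\Omega(1)}$, any $\delta$ | $\Theta(\varepsilon^{-2}\log^2n\log\frac1\delta)$ |

One gap remains. For $p=2$ with both $\varepsilon$ and $\delta$ subconstant, our bounds can differ by a factor of up to $\min\{\log\frac1\varepsilon,\ \log n/\log\frac1\varepsilon\}$.

**Theorem 3.** Fix $1<p\le2$. With $O(\varepsilon^{-p}\log^2n)$ bits one can estimate $x_a(t,T)$ to within $\varepsilon d(t,T)$, simultaneously for all items $a$ and all $t<T$, with probability $1-1/n$. In the same space one can report, for every window, all items of frequency at least $\varepsilon d(t,T)$ and none of frequency at most $\varepsilon d(t,T)/2$.

This matches the $\Omega(\varepsilon^{-p}\log^2n)$ lower bound of [BGLWZ]. The heavy-hitters algorithm of [FSW] has an extra factor $\log\frac1\varepsilon+\log\log n$, and its guarantee covers one window with probability $2/3$.

### Ideas and credit

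We never merge or re-round sketches. Independent *clocks*, one for each power of two, cut the stream into blocks of known norm. We keep one exact linear sketch of the whole stream. Its truncated value at each clock's last tick is stored as an offset from its present value, at $O(1)$ bits per row. Since we estimate norms with cosines, differences between ticks are only ever tested against bounded vectors. They can therefore be compressed by $\ell_1$ sampling, at a cost that decays geometrically across levels when $p<2$.

We use the following known ideas:

- stable sketches [I] and the cosine estimator [KNW];
- dyadic decompositions into differences [WZ];
- quantized phases [Bo] and Maurey's sampling argument;
- expander walks and variable-length counters, as in work on distinct elements [Bł];
- the position estimator of [AMS] and recursive subsampling [IW, BO13];
- geometric scales in lower bounds [JW, FSW], and the data-processing argument for correlation testing [AC, HLPS].

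### Conventions for Theorem 1

It suffices to achieve error $O(\varepsilon)$ with failure probability $O(\delta)$. Assume $\varepsilon=2^{-L}$ is sufficiently small. Let $\lambda$ be the least power of two that is at least $\ln(1/\delta)$, and put
$$k=\lambda4^L=\lambda/\varepsilon^2,\qquad J=\lceil\log_2m\rceil .$$
We may assume $k\le m$, since otherwise we can store the stream. Elementary functions are evaluated to $O(\log n)$ bits, with negligible error. An algorithm aborts if it would exceed its space bound, and we count this as a failure.

The function $d$ satisfies the triangle inequality and is monotone under inclusion of intervals. Also $d(t-1,t)=1$. Since frequencies are nonnegative, $d^p$ is superadditive over disjoint intervals.

## 2. The sketch

Let $G$ be symmetric $p$-stable, scaled so that $\mathbb E\cos(2\pi\rho G)=e^{-|\rho|^p}$. Then $\mathbb E|G|<\infty$, and $\mathbb EG^2<\infty$ if $p=2$. We use two standard facts.

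**Fact A** ([I, N]). For any $\eta\ge n^{-O(1)}$ there is a family of vectors $Z^v\in\mathbb R^U$, indexed by $v\in V=\{0,1\}^{O(\log^2n)}$, with these properties. Each entry is an $O(\log n)$-bit fixed-point number computable from $v$ in space $O(\log^2n)$. For uniform $v$ and any integer vector $x$ with $\|x\|_1\le m$, one can couple $\langle Z^v,x\rangle$ with $\|x\|_pG$ so that they differ by at most $\eta$, except with probability $\eta$.

To obtain this, discretize independent stable variables, and apply Nisan's generator to the polynomial-width branching program that computes the sum.

**Fact B** (Bernstein's inequality for Markov chains; [Le], [JSF, Theorem 2]). Let $v_1,\dots,v_K$ be a stationary walk on a regular undirected graph on $V$ with constant spectral gap. For $f:V\to[-B,B]$ and $\gamma\ge1$, with probability at least $1-2e^{-\gamma}$,
$$\Big|\frac1K\sum_rf(v_r)-\mathbb Ef\Big|=O\Big(\sqrt{\gamma\,\mathbb Ef^2/K}+B\gamma/K\Big).$$
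If $f\ge0$, then $\mathbb Ef^2\le B\,\mathbb Ef$, so the average is $O(\mathbb Ef+B\gamma/K)$.

A *sketch with $K$ rows* stores such a walk on the constant-degree expander of [GG], together with the exact counters
$$S_r(T)=\langle Z^{v_r},x(0,T)\rangle .$$
It takes $O(\log^2n+K\log n)$ bits.

**Lemma 4.** Fix $t\le T$ and $s,B,\gamma\ge1$. Put $\rho=d(t,T)/s$ and $W_r=(S_r(T)-S_r(t))/s$. Each of the following holds with probability at least $1-2e^{-\gamma}$.

1. $\frac1K\sum_r\cos(2\pi W_r)=e^{-\rho^p}\pm O(\eta+\sqrt{\gamma/K})$.
2. $\frac1K\sum_r\min(|W_r|,B)=O(\rho+B\eta+B\gamma/K)$.
3. If $p=2$, then $\frac1K\sum_r\min(W_r^2,1)=O(\rho^2+\eta+\gamma/K)$.

*Proof.* The three functions are bounded and $O(1)$-Lipschitz. By Fact A, their expectations are $e^{-\rho^p}\pm O(\eta)$, $O(\rho+B\eta)$ and $O(\rho^2+\eta)$. Apply Fact B, noting that part 1 is trivial if $\gamma>K$. ∎

## 3. Clocks

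For each integer $j\le J$, *clock $j$* declares certain times to be *ticks*. Time $0$ is always a tick. For $j<0$, every time is a tick. Let $\pi_j(t)$ be the last tick of clock $j$ at or before $t$.

**Lemma 5.** Using $O(\log n\log(n/\delta))$ bits, one can run all clocks online so that, with probability $1-\delta$, the following hold for all $j$.

- **(C1)** Consecutive ticks $\tau<\tau'$ satisfy $d(\tau,\tau')>2^j$.
- **(C2)** For all $t$, we have $d(\pi_j(t),t)<2^{j+1}$.

*Proof.* Both statements are immediate for $j<0$.

For $j\ge0$, all clocks share one sketch with $K=O(\log(n/\delta))$ rows and a small constant $\eta$. By a union bound, with probability $1-\delta$ the error in Lemma 4(1) is at most $0.05$ for all intervals and all $s=2^j$.

Clock $j$ stores the fractional part of each $S_r(\tau)/2^j$ to eight binary digits, where $\tau$ is its last tick. This takes $O(K)$ bits. At each later time $t$ it can then compute $\exp(-d(\tau,t)^p/2^{jp})$ to within $0.1$. It ticks if the computed value is at most $1/4$.

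Since $e^{-1}-0.1>1/4$, it does not tick when $d(\tau,t)\le2^j$. Since $e^{-2}+0.1<1/4$, it ticks when $d(\tau,t)\ge2^{j+1}$. ∎

All other randomness is independent of the clocks. **From now on we condition on clocks satisfying (C1) and (C2), so ticks are fixed times.**

A *block* is an interval $(\tau,\tau']$ between consecutive ticks. For $j\ge0$ its norm is at most $2^{j+1}+1\le3\cdot2^j$. By (C1) and superadditivity,
$$\text{clock }j\text{ has at most }1+\big(d(t,T)/2^j\big)^p\text{ ticks in }[t,T].\tag{3}$$

The *scale* of a query $t<T$ is the least $h\ge0$ such that clock $h$ has at most one tick in $[t,T]$. It exists because clock $J$ ticks only at time $0$. It can be found from the last two ticks of each clock. Writing $s=2^h$, we have
$$s/2<d(t,T)\le5s.\tag{4}$$
The lower bound holds because clock $h-1$ has two ticks in $[t,T]$. The upper bound holds because $(t,T]$ is covered by the current unfinished block of clock $h$ and the block before it.

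## 4. Encoding small vectors

For $y,w\in\mathbb R^{2k}$, write $[y,w]=\frac1k\sum_ry_rw_r$. Fix a depth $1\le D\le L$ and a constant $A\ge1$ that is a power of two. Call $y$ *$i$-small* if
$$\|y\|_1\le Ak2^{-i}\qquad\text{and, when }p=2,\qquad\|y\|_2^2\le Ak4^{-i}.$$

**Lemma 6.** There are randomized encoders $E_1,\dots,E_D$ such that $E_i(y)$ describes a vector $\tilde y$ in at most $b_i$ bits, where
$$b_i=O\big(k4^{-i}i^3\big)\ \text{ if }p<2,\qquad b_i=O\big(k4^{-i}D\big)\ \text{ if }p=2.$$
For any fixed $i$-small vectors $y_i$ and any fixed $w\in[-1,1]^{2k}$, with probability $1-O(\delta)$,
$$\Big|\sum_{i=1}^D[\tilde y_i-y_i,w]\Big|=O(\varepsilon).$$
For $p=2$, all encoding and decoding calls share one stored seed of $O(kD\log n)$ bits.

*Proof.* An input that is not $i$-small is encoded as zero.

*Case $p<2$.* Put $R_i=Ak2^{-i}$ and $k_i=k4^{-i}i^2$. Draw $k_i$ independent samples. Each equals the signed basis vector $\operatorname{sign}(y_r)\mathbf e_r$ with probability $|y_r|/R_i$, and equals zero with the remaining probability. Let $\tilde y$ be $R_i/k_i$ times their sum, so that $\mathbb E\tilde y=y$.

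The samples form a multiset over $4k+1$ symbols. Sorting it and encoding the gaps takes $O(k_i\log(2+k/k_i))=O(k_i\,i)$ bits.

One sample contributes at most $A2^{-i}/k_i$ in absolute value to $[\tilde y_i,w]$. The squares of these bounds sum to
$$\sum_iA^24^{-i}/k_i=\frac{A^2}{k}\sum_ii^{-2}=O(1/k).$$
Hoeffding's inequality gives error $O(\sqrt{\lambda/k})=O(\varepsilon)$ with probability $1-O(\delta)$.

*Case $p=2$.* Put $k_i=k4^{-i}D$ and $B_i=D4^{-i}/\varepsilon$. The seed contains, independently for each $i$, a list of $k_i$ independent uniform indices in $[2k]$.

For each listed index $r$, clip $y_r$ to $[-B_i,B_i]$. Using fresh coins, round the result without bias to an adjacent multiple $2^{-i}N$ of $2^{-i}$. Write the integers $N$ in signed unary. They describe
$$\tilde y=\frac{2k}{k_i}\sum_{\text{listed }r}2^{-i}N\,\mathbf e_r .$$
If $\sum|N|>6Ak_i$, encode zero instead. Thus $b_i=O(k_i)$.

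The variables $|N|$ are independent, have mean at most $A$, and are at most the integer $2^iB_i=D2^{L-i}$. By a Chernoff bound, the cap is exceeded with probability at most
$$\exp\big(-k_i/(D2^{L-i})\big)=\exp(-\lambda2^{L-i}).$$
These probabilities sum to $O(\delta)$, so it suffices to analyze the encoder without the cap.

Clipping changes $y_r$ by at most $y_r^2/B_i$. It therefore changes $[y_i,w]$ by at most $A4^{-i}/B_i=A\varepsilon/D$. The total bias is at most $A\varepsilon$.

One sample contributes at most $2B_i/k_i=2\varepsilon/\lambda$ in absolute value, and has second moment $O(4^{-i}/k_i^2)$. The total variance is $\sum_iO(4^{-i}/k_i)=O(1/k)$. Bernstein's inequality gives deviation $O(\sqrt{\lambda/k}+\varepsilon)=O(\varepsilon)$ with probability $1-O(\delta)$. ∎

For fixed-point inputs, all probabilities in this proof are dyadic and can be sampled exactly.

## 5. The main algorithm

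**Proposition 7.** Let $1\le D\le L$. Put $\kappa_D=1$ if $p<2$ and $\kappa_D=D^2$ if $p=2$. There is a structure of size
$$O\big((2^{pD}+L)\log^2n+\kappa_D\,k\log n\big)$$
with the following property. Fix $0\le h\le J$ and put $s=2^h$. Fix a time $T$ and a tick $\tau\le T$ of clock $h-D$ with $d(\tau,T)\le6s$. At time $T$, the structure returns $d(\tau,T)^p\pm O(\varepsilon s^p)$ with probability $1-O(\delta)$.

*Proof.* Maintain a sketch with $k$ rows and $\eta=\varepsilon^2$.

**Snapshots.** For $0\le j\le J$, define
$$Q_j(t)=\big(\lfloor S_r(t)/2^j\rfloor\bmod2^L\big)_{r\le k}.$$
At time $T$ we store $Q_j(T)-Q_j(\pi_j(T))$ modulo $2^L$. Each entry is written as its representative $z$ of least absolute value, in a prefix code of length $O(\log(2+|z|))$.

The current counters are exact. Hence this difference can be updated exactly, and it determines $Q_j(\pi_j(T))$. It is reset to zero when clock $j$ ticks.

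Row $r$ costs $O(1+\min(|W_r|,L))$ bits, where $W_r=(S_r(T)-S_r(\pi_j(T)))/2^j$. Apply Lemma 4(2) with $B=L$ and $\gamma=O(\log(n/\delta))$, noting that $\rho<2$ by (C2). With probability $1-\delta$, every snapshot at every time takes $O(k+L\log(n/\delta))$ bits. Since $L\lambda\le k$, all snapshots together take $O(k\log n+L\log^2n)$ bits.

**Features.** Let $\phi(\alpha)=(\cos2\pi\alpha,\sin2\pi\alpha)$, and define
$$\Phi_h(t)=\big(\phi(S_r(t)/2^h)\big)_{r\le k}\in[-1,1]^{2k}.$$
For $0\le i\le D$, define
$$\Phi_{h,i}(t)=\begin{cases}\big(\phi(2^{-i}\lfloor S_r(t)/2^{h-i}\rfloor)\big)_{r\le k}&\text{if }i<D\text{ and }i\le h,\\ \Phi_h(t)&\text{otherwise.}\end{cases}$$
We need three properties.

- $\Phi_{h,0}$ is the constant vector $\mathbf c=(1,0,1,0,\dots)$, and $\Phi_{h,D}=\Phi_h$.
- Each coordinate of $\Phi_{h,i}(t)-\Phi_h(t)$ is at most $2\pi2^{-i}$ in absolute value.
- For $i<D$, the vector $\Phi_{h,i}(\pi_{h-i}(T))$ can be computed at time $T$. If $i\le h$, the snapshot determines it, because $\phi$ has period $1$ and $i\le L$. If $i>h$, then $\pi_{h-i}(T)=T$.

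**Records.** Keep a list for each $0\le h\le J$ and $1\le i\le D$. At each time $\sigma$, including time $0$, first update all clocks and snapshots. If clock $h-i$ has just ticked, put $\sigma'=\pi_{h-i+1}(\sigma)$ and append
$$\Big(\sigma,\ \sigma',\ E_i\big(\Phi_{h,i}(\sigma)-\Phi_{h,i-1}(\sigma')\big)\Big)$$
to list $(h,i)$. The list retains its last $M_i=\lceil(8\cdot2^i)^p\rceil+1$ records.

For each $h$, the lists occupy
$$\sum_{i\le D}O\big(2^{pi}(\log n+b_i)\big)=O\big(2^{pD}\log n+\kappa_Dk\big)$$
bits. For $p<2$ this uses the convergence of $\sum_i2^{(p-2)i}i^3$. Now sum over $h$, and add the clocks, sketch, snapshots, encoder seed and $O(k\log n)$ bits of reusable workspace. This gives the stated size.

**Answering a query.** Put $t_D=\tau$ and $t_{i-1}=\pi_{h-i+1}(t_i)$. Then $t_i$ is a tick of clock $h-i$, and (C2) gives
$$d(t_{i-1},t_i)\le4\cdot2^{-i}s.\tag{5}$$
Hence $d(t_i,T)\le8s$ for $i\ge1$. By (3), list $(h,i)$ still holds the record made at $t_i$. That record gives $t_{i-1}$ and an encoding $\tilde y_i$ of
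$$y_i=\Phi_{h,i}(t_i)-\Phi_{h,i-1}(t_{i-1}).$$
These vectors telescope exactly: $\Phi_h(\tau)=\mathbf c+\sum_iy_i$. Compute
$$P=\Big[\mathbf c+\sum_i\tilde y_i,\ \Phi_h(T)\Big]$$
and return $-s^p\ln P$. If $P\le0$, return anything.

**Correctness.** Both coordinates of row $r$ of $y_i$ are $O(2^{-i}+\min(|W_r|,1))$, where now $W_r=(S_r(t_i)-S_r(t_{i-1}))/s$. Apply Lemma 4(2) and 4(3), using (5), with
$$B=1,\qquad \gamma=k4^{-i}=\lambda4^{L-i},\qquad \eta=4^{-L}\le4^{-i}.$$
For a suitable constant $A$, the vector $y_i$ is $i$-small except with probability $4\exp(-\lambda4^{L-i})$. These probabilities sum to $O(\delta)$.

Since $\phi(\alpha)\cdot\phi(\beta)=\cos2\pi(\alpha-\beta)$, Lemma 4(1) with $\gamma=\lambda$ gives
$$[\Phi_h(\tau),\Phi_h(T)]=\exp\big(-d(\tau,T)^p/s^p\big)\pm O(\varepsilon)$$
with probability $1-2\delta$.

Fix a sketch for which all these statements hold. The vectors $y_i$ and $w=\Phi_h(T)$ are then fixed, and the encoders are independent of them. By Lemma 6, with probability $1-O(\delta)$,
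$$P=\exp\big(-d(\tau,T)^p/s^p\big)\pm O(\varepsilon).$$
The exponential is at least $e^{-36}$, so taking logarithms proves the claim. ∎

**Proof of Theorem 1 for $p<2$, and for $p=2$ with $\kappa=\log^2(1/\varepsilon)$.** Take $D=L$. Given a query $t<T$, find its scale $h$ and put $\tau=\pi_{h-L}(t)$.

By (C2) and (4), we have $d(\tau,t)\le2\varepsilon s$ and $d(\tau,T)\le6s$. By (3), $\tau$ is still in list $(h,L)$, where it is the latest tick not exceeding $t$. The triangle inequality gives
$$d(\tau,T)^p=d(t,T)^p\pm O(\varepsilon s^p).$$
Since $d(t,T)>s/2$, Proposition 7 yields relative error $O(\varepsilon)$. The space is $O(\varepsilon^{-p}\log^2n+\kappa_Lk\log n)$. ∎

## 6. A second algorithm for $p=2$

To finish Theorem 1, we give a constant-error algorithm with space $O(\varepsilon^{-2}\log^2n)$ for every $\varepsilon$. We stop Proposition 7 at depth $O(\log\log n)$ and sample stream positions inside the remaining blocks. The sampler has polylogarithmic overhead, but at each scale we pay it only for the block currently being read.

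We use CountSketch [CCF]. With $O(B\log^2n)$ bits, it estimates every coordinate of a fixed frequency vector $x$ to within $\|x\|_2/\sqrt B$, with probability $1-n^{-C}$ for any desired constant $C$.

**Lemma 8.** Let $n^{-O(1)}\le\theta\le b\le n^{O(1)}$ and $R=b^2/\theta^2$. There is an algorithm that reads a block $(\tau,\tau']$ with $d(\tau,\tau')\le b$ in $O(RJ^5)$ bits. When the block ends, it keeps only a summary of $O(RJ)$ bits, which it continues to update. For any fixed $\tau\le t\le\tau'\le T$, with probability at least $0.9$ the summary gives
$$d(t,T)^2-d(\tau',T)^2\ \pm\ O\big(\theta\,d(\tau,T)\big).$$

*Proof.* Put $x=x(\tau,\tau')$ and $f=x(\tau,T)$. For a position $z$ in the block, let $c_z$ count the occurrences of $u_z$ in $(\tau,z]$. Let $r_z(T)$ count its occurrences in $(z,T]$. Define
$$g_z=\mathbf 1_{z>t}\,(2r_z(T)+1).$$
Then $0\le g_z\le2f_{u_z}$. Since $(r+1)^2-r^2=2r+1$, the quantity to be estimated is $\sum_zg_z$.

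We construct sparse random weights $\omega_z$ in three steps and output $\sum_z\omega_zg_z$. For each position of nonzero weight we store $O(J)$ bits, including $z$, $u_z$, the weight and an exact counter for $r_z$.

**Step 1: obtain estimates of $c_z$.** Put $\theta_0=\theta/\sqrt J$ and $q_i=\theta_02^{-i}$. Let $I=O(J)$ be the least $i\ge0$ with $q_i\le1/2$. Define
$$A_0=[U],\qquad A_{i+1}=\{a\in A_i:\xi_i(a)=1\}.$$
Here the $\xi_i$ are independent hash functions, each with pairwise independent Bernoulli$(1/4)$ values.

By Markov's inequality, with probability $0.99$,
$$\sum_{i\le I}4^i\|x|_{A_i}\|_2^2\le100(I+1)b^2 .$$
For each $i\le I$, run an independent CountSketch with $B=O(RJ^2)$ on the block restricted to $A_i$. These take $O(RJ^5)$ bits in total. When a position $z$ with $u_z\in A_i$ arrives, sketch $i$ gives an estimate $\hat c_{z,i}$ of $c_z$. With probability $0.98$, all these estimates satisfy
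$$|\hat c_{z,i}-c_z|\le q_i/2.\tag{6}$$
For the analysis, move each estimate to the nearest value satisfying (6). This idealized process agrees with the real one with probability $0.98$.

Each arriving position starts at stage $0$. At stage $i$ we do the following.

- If $\hat c_{z,i}\ge q_i$, the position is *captured*, with $\omega_z=4^i$ and $\hat c_z=\hat c_{z,i}$.
- Otherwise it is *passed*. It moves to stage $i+1$ if $\xi_i(u_z)=1$, and gets weight zero if not.

By (6), every position reaching stage $I$ is captured. Every captured position satisfies
$$\tfrac23c_z\le\hat c_z\le2c_z .$$
A position passed at stage $i$ has $c_z<\frac32q_i$. So at most $\frac32q_i$ positions of any one item are passed at that stage.

Let $G_{i,a}$ be the sum of $g_z$ over the positions of item $a$ passed at stage $i$. Then $0\le G_{i,a}\le3q_if_a\mathbf 1_{a\in A_i}$, and
$$\sum_z(\omega_z-1)g_z=\sum_{i<I}4^i\sum_a\big(4\xi_i(a)-1\big)G_{i,a}.$$
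The numbers $G_{i,a}$ depend only on $\xi_0,\dots,\xi_{i-1}$ and the CountSketch seeds. The terms on the right therefore have mean zero and are uncorrelated. The variance is at most
$$\sum_{i<I}16^i\cdot3\cdot9q_i^2\cdot4^{-i}\|f\|_2^2=27I\theta_0^2\|f\|_2^2=O(\theta^2\|f\|_2^2).$$
The same identity applied to a single position shows that $\mathbb E\omega_z=1$.

**Step 2: thin on arrival.** To *thin* a weight $\omega$ at level $\ell$, leave it unchanged if $\omega\ge\ell$. Otherwise replace it by $\ell$ with probability $\omega/\ell$ and by zero with the remaining probability, using fresh coins. This operation is unbiased and has variance at most $\omega\ell$. The weight survives with probability at most $\omega/\ell$.

Thin each captured position immediately at level $\theta_0^2/\hat c_z$. The expected number of survivors is at most
$$\sum_z2c_z/\theta_0^2\le2\|x\|_2^2/\theta_0^2\le2RJ.$$
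The added variance is at most
$$\sum_z\frac{3\theta_0^2g_z^2}{2c_z}\le6\theta_0^2\sum_af_a^2\sum_{c=1}^{x_a}\frac1c=O(\theta^2\|f\|_2^2).$$

**Step 3: thin at the end of the block.** For each survivor we now know
$$\hat x_z=\hat c_z+r_z(\tau')\in[\tfrac23x_{u_z},\,2x_{u_z}].$$
Thin at level $\theta^2/\hat x_z$, and discard the CountSketches and hash functions. The expected number of survivors is at most $\sum_z2x_{u_z}/\theta^2\le2R$. The added variance is at most
$$\sum_z6\theta^2f_{u_z}^2/x_{u_z}\le6\theta^2\|f\|_2^2.$$

Each step is conditionally unbiased, so the three variances add. Chebyshev's inequality gives error $O(\theta\|f\|_2)$ with probability $0.99$.

Abandon this block's summary if more than $200RJ$ positions survive Step 2, or more than $200R$ survive Step 3. This enforces the space bounds and happens with probability at most $0.02$. The total failure probability is below $0.1$, allowing for $O(\log n)$-bit precision. ∎

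**Completion of the proof of Theorem 1.** Let $D=\lceil2\log_2J\rceil\ge2$, and first take $\delta$ to be a small constant. If $L\le D$, Section 5 already gives space $O(\varepsilon^{-2}\log^2n)$.

If $L>D$, run Proposition 7 at depth $D$. Its size is
$$O\big((4^D+L)\log^2n+D^2\varepsilon^{-2}\log n\big)=O(\varepsilon^{-2}\log^2n).$$
For each $D\le h\le J$, also run Lemma 8 on every block of clock $h-D$, with
$$b=3\cdot2^{h-D},\qquad\theta=\varepsilon2^h,\qquad R=9\varepsilon^{-2}4^{-D}.$$
Keep the last $M_D=O(4^D)$ summaries with their endpoints. Since $4^D\ge J^4$, each $h$ costs $O(RJ^5+4^DRJ)=O(\varepsilon^{-2}J)$ bits. The total is $O(\varepsilon^{-2}\log^2n)$.

Consider a query of scale $h$. If $t$ is a tick of clock $h-D$, Proposition 7 answers it. This always happens when $h<D$.

Otherwise let $\tau=\pi_{h-D}(t)$. There is a next tick $\tau'\le T$, since otherwise (C2) gives $d(t,T)<2^{h-D+1}\le s/2$, contradicting (4). Also $d(\tau,T)\le6s$, so by (3) the summary of $(\tau,\tau']$ is still stored. Add its estimate to the estimate of $d(\tau',T)^2$ from Proposition 7. The sum is $d(t,T)^2\pm O(\varepsilon s^2)$ with probability at least $2/3$.

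For general $\delta$, take the median of $O(\log(1/\delta))$ independent copies. This proves Theorem 1 with $\kappa=\log n$. ∎

## 7. Lower bounds

The next lemma is the standard argument of [AC, HLPS]. We include its proof.

**Lemma 9.** Let $X$ be uniform on $\{\pm1\}^{N'}$, jointly distributed with a variable $W$. Obtain $Y^\rho$ by flipping each coordinate of $X$ with probability $(1-\rho)/2$, independently of everything else. Suppose a test distinguishes $(W,Y^\rho)$ from $(W,Y^0)$ with both error probabilities at most $\beta\le0.4$. Then
$$I(X;W)=\Omega\big(\rho^{-2}\log(1/\beta)\big).$$

*Proof.* Write $Y=Y^\rho$. The law of $(W,Y^0)$ is the product of the marginals of $(W,Y)$. Data processing for relative entropy therefore gives
$$I(W;Y)\ge(1-2\beta)\ln\frac{1-\beta}\beta=\Omega(\log(1/\beta)).$$

For a uniform sign $\zeta$ and any variable $W'$, we have $I(W';\zeta)=\mathbb E\,\psi(\mathbb E[\zeta\mid W'])$, where
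$$\psi(\mu)=\sum_{l\ge1}\frac{\mu^{2l}}{2l(2l-1)}.$$
The series shows that $\psi(\rho\mu)\le\rho^2\psi(\mu)$. Hence
$$I(W;Y)=\sum_rI(W,Y_{<r};Y_r)\le\sum_rI(W,X_{<r};Y_r)\le\rho^2\sum_rI(W,X_{<r};X_r)=\rho^2I(W;X).$$
Combining the two bounds proves the lemma. ∎

**Proof of Theorem 2.** Let $N$ be the least power of two that is at least $\varepsilon^{-2}\ln(10/\delta)$. Put $H=1$ if $p<2$, and $H=\lfloor\log_2(1/\varepsilon)\rfloor$ if $p=2$. Let $\mathcal G$ be the set of integers $g$ with
$$(n/N)^{1/p}\le2^g\le n/(4N).$$
Since $N=O(n^{1-c})$, we have $|\mathcal G|=\Omega(\log n)$.

*Alice's stream.* For each $g\in\mathcal G$, fix a separate set $A_{g,\emptyset}$ of $N$ items and split it recursively as follows. For a binary string $w$ of length $j<H$, pair up the items of $A_{g,w}$ in increasing order. This gives $N_j=N2^{-j-1}$ pairs. An independent uniform vector $X_{g,w}\in\{\pm1\}^{N_j}$ picks one item from each pair. The picked items form $A_{g,w1}$ and the others form $A_{g,w0}$.

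Alice goes through $\mathcal G$ in decreasing order. For each $g$ she streams the sets $A_{g,w}$ with $|w|=H$ in lexicographic order, repeating each item $2^g$ times. Her stream has length at most $n/2$. Every set $A_{g,w}$ occupies an interval of positions that does not depend on the random choices. Let $M$ be the algorithm's memory at the end of her stream.

*Bob's test at a node $(g,w)$.* Let $j=|w|<H$, $X=X_{g,w}$ and $q=\lceil2^{j/2}\rceil$. Bob is given $M$, the set $A_{g,w}$ and a vector $Y\in\{\pm1\}^{N_j}$.

From each pair he appends $q2^g$ copies of the item picked by $Y$. This takes at most $N2^g\le n/4$ updates. He then appends fresh distinct items until the window begins exactly where $A_{g,w1}$ begins. The stream length and the number of items used are both at most $2n$.

The window contains all of Alice's copies of $A_{g,w1}$ and none of her copies of $A_{g,w0}$. Its moment is therefore
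$$F=F^*+\Gamma\cdot|\{r:X_r=Y_r\}|,$$
where $F^*$ depends only on $(g,w)$ and
$$\Gamma=2^{gp}\big((q+1)^p-q^p-1\big)=(2^p-2)\,q\,2^{gp}.$$
The last equality holds because either $p=2$ or $q=1$.

Alice's part of the window has moment at most $2\cdot2^{gp}N$. Bob's repeated items have moment $N_jq^p2^{gp}\le2\cdot2^{gp}N$. The padding contributes at most $n\le2^{gp}N$. Hence $F=O(2^{gp}N)$.

A $(1\pm\varepsilon)$-estimate of $F$ thus determines $\langle X,Y\rangle/N_j$ to within $C_1\varepsilon2^{j/2}$, for a constant $C_1=C_1(p)\ge1$. Put
$$\rho=8C_1\varepsilon2^{j/2}.$$
Then $\rho\le8C_1\sqrt\varepsilon\le1$ for $\varepsilon\le\varepsilon_0$.

For $Y=Y^\rho$ or $Y=Y^0$, the mean of $\langle X,Y\rangle/N_j$ is $\rho$ or $0$ respectively. By Hoeffding's inequality, it deviates from its mean by more than $\rho/4$ with probability at most
$$2e^{-\rho^2N_j/32}\le2e^{-\varepsilon^2N}\le\delta/5.$$
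By thresholding his estimate at $\rho/2$, Bob distinguishes the two cases with error at most $1.2\delta\le0.4$.

*Adding the information.* Order all nodes so that ancestors come first. Let $\mathcal P_{g,w}$ consist of the vectors $X$ at earlier nodes, together with any public coins. It determines $A_{g,w}$ and is independent of $X_{g,w}$. Lemma 9 with $W=(M,\mathcal P_{g,w})$ gives
$$I(X_{g,w};M\mid\mathcal P_{g,w})=\Omega\big(2^{-j}\varepsilon^{-2}\log\tfrac1\delta\big).$$
For each $g$ there are $2^j$ nodes at depth $j$. By the chain rule, the entropy of $M$ is $\Omega(|\mathcal G|\,H\,\varepsilon^{-2}\log\frac1\delta)$, as claimed.

*Tracking.* Use the construction with $\delta=1/n$. The proof above needs error at most $\delta$ only under one stream distribution for each node and each of the two choices of $Y$. There are at most $2|\mathcal G|2^H\le n$ such distributions for large $n$. Let $\mu$ be their uniform mixture.

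Feed a tracking algorithm $n^2$ independent streams from $\mu$, concatenated. Fix its coins so that, with probability at least $2/3$, it is correct at the end of every one of them.

Since $(1-n^{-2})^{n^2}<2/3$, there is a fixed sequence of initial streams after which the next answer is wrong with probability at most $n^{-2}$ under $\mu$. Start the algorithm in the state reached after that sequence. Its error under each component of $\mu$ is at most $1/n$, so the lower bound applies. ∎

## 8. Heavy hitters at all times

**Proof of Theorem 3.** Assume $\varepsilon\ge1/m$, since otherwise we can store the stream. Run the clocks with $\delta=n^{-2}$.

Maintain one exact CountSketch table of the whole stream. It has $K=O(\log n)$ independent rows of $B=\Theta(\varepsilon^{-p})$ buckets, with pairwise independent bucket and sign hashes. This takes $O(B\log^2n)$ bits.

Fix $0\le h\le J$ and put $\theta=\varepsilon2^h$. Let $x$ be the frequency vector of a prefix of a block of clock $h$. Since $\|x\|_p\le3\cdot2^h$ and $1<p\le2$,
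$$\sum_{x_a\ge\theta}\frac{x_a}\theta+\sum_{x_a<\theta}\Big(\frac{x_a}\theta\Big)^2\le(3/\varepsilon)^p.\tag{7}$$
Bound the large coordinates by their first moment and the small ones by their second moment. For a large enough constant in $B$, the expected absolute contribution of $x$ to a fixed bucket is at most
$$\theta\Big(\frac{(3/\varepsilon)^p}B+\sqrt{\frac{(3/\varepsilon)^p}B}\Big)\le\frac\theta{20}.\tag{8}$$
The same bound holds for the contribution of the other items to the bucket of a given item $a$. So each row estimates $x_a$ within $\theta/2$ with probability at least $0.9$. The median over rows does so with probability $1-n^{-C}$.

*Snapshots.* For each clock $h$, keep the table at its last tick, rounded down to multiples of $\theta/2$. As in Section 5, store it as prefix-coded offsets from the equally rounded current table.

Let $\mu_r$ be the average absolute change of the buckets of row $r$ since that tick, divided by $\theta$. By concavity, row $r$ takes $O(B\log(2+\mu_r))$ bits. By (8) and the independence of the rows,
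$$\mathbb E\prod_r(2+\mu_r)\le3^K .$$
Markov's inequality gives $\sum_r\log(2+\mu_r)=O(\log n)$ with probability $1-n^{-C}$.

Take a union bound over all times and clocks. With probability $1-n^{-2}$, the snapshots always occupy $O(B\log^2n)$ bits in total. On the same event, whenever an item arrives we know its count so far in the current block of clock $h$ to within $\theta$. We make this estimate before resetting the snapshot for a tick at that time.

*Marks.* When an item's estimate first reaches $2\theta$ in a block, start counting it exactly for the rest of that block, beginning with this occurrence. At every $\lceil\theta\rceil$-th counted occurrence, store a *mark* consisting of the item and the time. Keep the marks of the current and previous blocks.

Every counted item has frequency at least $\theta$ in the block. By (7), each block has $O(\varepsilon^{-p})$ counters and marks. Over all clocks these take $O(\varepsilon^{-p}\log^2n)$ bits.

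For a query of scale $h$, estimate $x_a(t,T)$ by $\lceil\theta\rceil$ times the number of marks of $a$ in $(t,T]$ at that scale. In each of the at most two relevant blocks, fewer than $3\theta$ occurrences of $a$ are uncounted, and marking adds error less than $\theta$. By (4), the total error is at most
$$8\theta\le16\varepsilon\,d(t,T).$$
Rescaling $\varepsilon$ proves the first claim.

For the second claim, run this structure with accuracy $\varepsilon/10$. Theorem 1, with constant accuracy and $\delta=1/(nm)^2$, gives an estimate $\hat d=(1\pm0.1)\,d(t,T)$ for all windows in $O(\log^2n)$ bits. Report the items whose estimated frequency is at least $\frac34\varepsilon\hat d$. ∎
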